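\documentclass[12pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\WW}{\boldsymbol{W}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
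\newcommand{\tX}{\widetilde{X}}
\newcommand{\oH}{\overline{H}}
\newcommand{\uH}{\underline{H}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\Error}{\mathrm{Error}}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\limn}{\lim_{n\to\infty}}
\newcommand{\done}{\hfill$\blacksquare$}
\allowdisplaybreaks

\title{A Short Proof of the Coding Theorems for Codes\\
  Using a Constrained Random Number Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short proof is given of Muramatsu's channel coding and lossy source
  coding theorems for codes built from a constrained random number
  generator.
  The codes and the assumptions are unchanged: the channel or source is
  general, the input or reproduction alphabet is finite, and the
  functions come from any ensembles with the hash property.
  Both theorems follow from one lemma, which bounds from below the
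  probability that a given sequence is generated by the encoder and
  recovered by the decoder.
  The lemma is proved with a union bound, one expectation, and the
  inequality $1/t\geq 2-t$.
  No balanced-coloring lemma, typical set, or variational distance is
  needed.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the two coding
theorems of Muramatsu \cite[Theorems 1 and 3]{CRNG}.
They concern encoders that use a {\em constrained random number
generator}.
Given a distribution $p$ on a finite set $\X^n$, a function $F$ on
$\X^n$, and a value $s$, this generator outputs $\xx$ with probability
\begin{equation}
  \frac{p(\xx)\chi(F\xx=s)}{p(\C_F(s))},
  \qquad\text{where}\ \C_F(s)\equiv\{\xx': F\xx'=s\}
  \label{eq:crng}
\end{equation}
and $\chi(\cdot)$ is the indicator function.
It fails if the bin $\C_F(s)$ has mass zero.
The theorems say that such encoders reach the fundamental limits of
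general channels and sources when the functions are taken from ensembles
with the hash property \cite{HASH}\cite{HASH-BC}, for example ensembles
of sparse matrices.

The proof in \cite{CRNG} first restricts the distributions to typical
sets.
A collision-resistance lemma then handles the decoder, and a
balanced-coloring lemma, which extends the leftover hash lemma, shows
that the bin index is nearly uniform in variational distance.
Finally the mass of the atypical sequences is restored and the error
estimate is transferred from an ideal distribution to that of the code.
This is carried out once for each theorem.
The later treatments \cite{REVISITED}\cite{MULTI} rest on the same two
lemmas, and the proofs based on privacy amplification \cite{RR11} and on
the output statistics of random binning \cite{OSRB} also go through the
near-uniformity of the bin index.

The contribution of this paper is to replace these steps by one direct
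estimate.
If $s$ is uniform on $N$ values, the generator outputs $\xx$ with
probability $p(\xx)/T$, where $T$ is $N$ times the mass of the bin of
$\xx$.
Since $1/T\geq2-T$, it is enough to bound the mean of $T$ from above.
The hash property does not control this mean, because it allows some
sequences to collide with $\xx$ too often.
It does say that, with high probability, none of these collisions occurs.
We therefore take the mean only on the event that $\xx$ collides neither
with these sequences nor with a sequence that could mislead the decoder.
The resulting Lemma~\ref{lem:main} gives the channel coding theorem, and
it gives the lossy source coding theorem when its two functions are
interchanged.

The closest earlier method is that of Yassaee, Aref, and Gohari
\cite{YAG-ONESHOT}, who bound the probability of success of stochastic
encoders and decoders by applying Jensen's inequality to their
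normalizing constants.
Our use of the convexity of $1/t$ is their idea.
They apply it to independently drawn codebooks.
For independent random binning they apply it to the decoder
\cite[Theorem 2]{YAG-BINNING}, and treat the encoder by typical sets and
variational distance \cite[Theorem 1]{YAG-BINNING}.
Discarding exceptional collisions is a pointwise form of the familiar
expurgation of low-weight codewords, which is used for hash ensembles in
\cite{REVISITED}.
What we add is the combination of the two devices, which makes the
direct method work for the encoder (\ref{eq:crng}) under the hash
property alone.
The Poisson matching lemma \cite{LA21} also gives short one-shot proofs,
but for different codes.

Section~\ref{sec:problems} describes the two coding problems.
Section~\ref{sec:hash} recalls the hash property and states the main
lemma.
Sections~\ref{sec:channel} and~\ref{sec:lossy} present the codes and the
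theorems, and Section~\ref{sec:proof} contains the proofs.
Two lemmas that identify the rates with the fundamental limits are proved
in the Appendix, so that no outside result is used.

\section{Formal Description of Problems and General Formulas}
\label{sec:problems}

Logarithms are to base $2$.
The set $\X^n$ is finite and $\Y^n$ is an arbitrary measurable space.
A pair of general sources $(\XX,\YY)\equiv\{(X^n,Y^n)\}_{n=1}^{\infty}$
is any sequence of random variables on $\X^n\times\Y^n$.
We write $\mu_X$, $\mu_Y$, $\mu_{X|Y}$, and $\mu_{Y|X}$ for the
distributions associated with $(X^n,Y^n)$, suppressing $n$.
The spectral conditional entropy rates \cite{HAN} are
\begin{align*}
  \oH(\XX|\YY)
  &\equiv\inf\left\{\theta:
    \limn P\left(\mu_{X|Y}(X^n|Y^n)<2^{-n\theta}\right)=0\right\}
  \\
  \uH(\XX|\YY)
  &\equiv\sup\left\{\theta:
    \limn P\left(\mu_{X|Y}(X^n|Y^n)>2^{-n\theta}\right)=0\right\}.
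\end{align*}
Both are nonnegative.
The rates $\oH(\XX)$ and $\uH(\XX)$ are obtained by taking $Y^n$
constant.
Suppose that $[1/n]\log N_n\to a$.
Choosing $\theta$ strictly between $a$ and the entropy rate concerned,
we obtain
\begin{align}
  a>\oH(\XX|\YY)
  &\ \Longrightarrow\ \frac1{N_n\mu_{X|Y}(X^n|Y^n)}\to0
  \quad\text{in probability},
  \label{eq:sup}
  \\
  a<\uH(\XX|\YY)
  &\ \Longrightarrow\ N_n\mu_{X|Y}(X^n|Y^n)\to0
  \quad\text{in probability},
  \label{eq:inf}
\end{align}
and likewise without the conditioning.

\subsection{Channel Capacity}

A general channel $\WW$ is a sequence of conditional distributions
$\mu_{Y|X}$ from $\X^n$ to $\Y^n$.
\begin{df}
A rate $R$ is {\em achievable} if there are encoders
$\vphi_n:\M_n\to\X^n$ and decoders $\psi_n:\Y^n\to\M_n$ such that
$|\M_n|\geq2^{nR}$ for all large $n$ and the error probability for a
uniform message tends to zero.
The {\em capacity} $C(\WW)$ is the supremum of the achievable rates.
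\end{df}

The next lemma is the converse half of \cite[Lemma 1]{CRNG}.
It is proved in Appendix~\ref{sec:proof-capacity}.
\begin{lem}
\label{lem:capacity}
If $R$ is achievable, some channel input $\XX$ satisfies
$\uH(\XX)\geq R$ and $\oH(\XX|\YY)=0$.
\end{lem}

\subsection{Rate-Distortion Region}

Here $\YY$ is the source, $\X^n$ is the reproduction alphabet, and
$d_n:\X^n\times\Y^n\to[0,\infty)$ is a measurable distortion function.
\begin{df}
A pair $(R,D)$ is {\em achievable} if there are encoders
$\vphi_n:\Y^n\to\M_n$ and decoders $\psi_n:\M_n\to\X^n$ such that
$|\M_n|\leq2^{nR}$ for all large $n$ and
$P(d_n(\psi_n(\vphi_n(Y^n)),Y^n)>D)\to0$.
\end{df}

The next lemma corresponds to the converse half of
\cite[Lemma 2]{CRNG}.
It is proved in Appendix~\ref{sec:proof-rd}.
\begin{lem}
\label{lem:rd}
If $(R,D)$ is achievable, some sequence of test channels $\mu_{X|Y}$
satisfies $\oH(\XX)\leq R$ and $P(d_n(X^n,Y^n)>D)\to0$.
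\end{lem}

\section{$(\aalpha,\bbeta)$-Hash Property}
\label{sec:hash}

\subsection{Formal Definition and Basic Properties}

For each $n$, let $\A$ be a set of functions on $\X^n$, not necessarily
linear, and let $\sfA$ be a random member of $\A$.
We denote the union of their images by $\im\A$ and put
$N_{\sfA}\equiv|\im\A|$.
\begin{df}[\cite{CRNG}\cite{HASH-BC}]
The ensemble has the {\em hash property} if there are sequences
$\alpha_{\sfA}\to1$ and $\beta_{\sfA}\to0$ such that
\begin{equation}
  \sum_{\xx'\neq\xx:\ P(\sfA\xx'=\sfA\xx)>\alpha_{\sfA}/N_{\sfA}}
  P(\sfA\xx'=\sfA\xx)
  \leq\beta_{\sfA}
  \label{eq:hash}
\end{equation}
for all $n$ and all $\xx\in\X^n$.
\end{df}

Increasing $\alpha_{\sfA}$ preserves (\ref{eq:hash}), so we assume that
$\alpha_{\sfA}\geq1$.
A uniformly random function into a finite set has the property with
$(\alpha_{\sfA},\beta_{\sfA})=(1,0)$.
We use (\ref{eq:hash}) only in the following form.

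\begin{df}
Let $\alpha\geq1$.
A random function $\sfF$ from $\X^n$ to a fixed set of $N$ elements is
$(N,\alpha,\beta)$-{\em admissible} if each $\xx$ has a nonrandom
{\em exceptional set} $\E_{\sfF}(\xx)\subset\X^n\setminus\{\xx\}$ such
that
\begin{gather}
  P\left(\sfF\xx'=\sfF\xx\ \text{for some}\ \xx'\in\E_{\sfF}(\xx)\right)
  \leq\beta
  \label{eq:exceptional}
  \\
  P(\sfF\xx'=\sfF\xx)\leq\alpha/N
  \quad\text{for all}\ \xx'\notin\E_{\sfF}(\xx)\cup\{\xx\}.
  \label{eq:ordinary}
\end{gather}
\end{df}

\begin{lem}
\label{lem:admissible}
Let $\sfA$ and $\sfB$ be independent and let each satisfy
(\ref{eq:hash}) with its own parameters.
Then $\sfA$ is $(N_{\sfA},\alpha_{\sfA},\beta_{\sfA})$-admissible, and
the function $(\sfA,\sfB):\xx\mapsto(\sfA\xx,\sfB\xx)$ into
$\im\A\times\im\B$ is
$(N_{\sfA}N_{\sfB},\alpha_{\sfA}\alpha_{\sfB},
\beta_{\sfA}+\beta_{\sfB})$-admissible.
\end{lem}

The parameters of the pair are those of \cite[Lemma 3]{CRNG}.
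The proof is in Section~\ref{sec:proof-admissible}.

\subsection{Probability of Generating and Recovering a Sequence}

In the following lemma, $(\sfF,p)$ describes an encoder and $(\sfG,q)$
describes a decoder.
We say that $\xx$ is {\em $(G,q)$-decodable} if $\xx$ is the unique
maximizer of $q$ on its own bin $\C_G(G\xx)$.
The proof is in Section~\ref{sec:proof-main}.

\begin{lem}
\label{lem:main}
Let $\sfF$ be $(N_{\sfF},\alpha_{\sfF},\beta_{\sfF})$-admissible and
$\sfG$ be $(N_{\sfG},\alpha_{\sfG},\beta_{\sfG})$-admissible, with any
joint distribution.
Let $p$ and $q$ be probability distributions on $\X^n$.
Let $\sfs$ be independent of $(\sfF,\sfG)$ and uniform on the
$N_{\sfF}$-element codomain of $\sfF$.
Given $(\sfF,\sfG,\sfs)$, generate $\tX$ by (\ref{eq:crng}) with
$(F,s)=(\sfF,\sfs)$.
Then every $\xx\in\X^n$ satisfies
\begin{equation}
  P\left(\tX=\xx\ \text{and $\xx$ is $(\sfG,q)$-decodable}\right)
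  \geq p(\xx)\left[1-\min\{1,\Delta\}\right],
  \label{eq:main}
\end{equation}
where, with the convention $1/0=\infty$,
\[
  \Delta\equiv\alpha_{\sfF}-1+2\beta_{\sfF}+2\beta_{\sfG}
  +[N_{\sfF}-1]p(\xx)+\frac{2\alpha_{\sfG}}{N_{\sfG}q(\xx)}.
\]
\end{lem}

In the next two sections, $\A$ and $\B$ are ensembles with the hash
property such that
\[
  \frac1n\log N_{\sfA}\to r,
  \qquad
  \frac1n\log N_{\sfB}\to R.
\]
This includes the case of equality for every $n$ considered in
\cite{CRNG}.
The encoder and the decoder share $A\in\A$, $B\in\B$, and $\cc\in\im\A$,
and we write $\C_{AB}(\cc,\mm)\equiv\C_A(\cc)\cap\C_B(\mm)$.
Ties in $\arg\max$ are broken by a fixed order on $\X^n$, and
$\arg\max$ over an empty set is a fixed sequence.

\section{Construction of Channel Code}
\label{sec:channel}

We recall the code of \cite[Section IV]{CRNG}.
Fix a channel $\WW$ and an input $\XX$.
The message set is $\im\B$, so the rate is $R$.
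To send $\mm$, the encoder transmits a sequence drawn from $\mu_X$
conditioned on $\C_{AB}(\cc,\mm)$.
On receiving $\yy$, the decoder outputs
\[
  B\Bigl[\arg\max_{\xx'\in\C_A(\cc)}\mu_{X|Y}(\xx'|\yy)\Bigr].
\]
Let $\Error(A,B,\cc)$ be the probability, for a uniform message, that
the generator fails or the decoder outputs a wrong message.
The following theorem contains \cite[Theorem 1]{CRNG} and is proved in
Section~\ref{sec:proof-channel}.

\begin{thm}
\label{thm:channel}
For every $n$ there are $A\in\A$, $B\in\B$, and $\cc\in\im\A$ such that
\begin{equation}
  \Error(A,B,\cc)\leq E\left[\min\{1,\Delta_n(X^n,Y^n)\}\right],
  \label{eq:channel}
\end{equation}
where
\[
  \Delta_n(\xx,\yy)\equiv
  \alpha_{\sfA}\alpha_{\sfB}-1+4\beta_{\sfA}+2\beta_{\sfB}
  +[N_{\sfA}N_{\sfB}-1]\mu_X(\xx)
  +\frac{2\alpha_{\sfA}}{N_{\sfA}\mu_{X|Y}(\xx|\yy)}.
\]
If
\begin{equation}
  r>\oH(\XX|\YY)
  \quad\text{and}\quad
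  r+R<\uH(\XX),
  \label{eq:channel-rate}
\end{equation}
then $\Error(A,B,\cc)\leq\delta$ for any $\delta>0$ and all sufficiently
large $n$.
Moreover,
\begin{equation}
  C(\WW)=\sup_{\XX}\left[\uH(\XX)-\oH(\XX|\YY)\right],
  \label{eq:capacity}
\end{equation}
and the code achieves every rate $0<R<C(\WW)$ with suitable $\XX$ and
$r$.
If an input attains the supremum, it serves for all these rates.
\end{thm}

\begin{rem}
Muramatsu and Miyake \cite{REVISITED} extend the channel theorem to an
arbitrary source code with side information and to weaker conditions on
the ensembles.
We do not claim these extensions.
In particular, Lemma~\ref{lem:main} is useful only when $\beta_{\sfF}$
is small, whereas balanced coloring tolerates subexponential growth of
this parameter.
\end{rem}

\section{Construction of Lossy Source Code}
\label{sec:lossy}

We recall the code of \cite[Section V]{CRNG}.
Fix a source $\YY$ and test channels $\mu_{X|Y}$, which together
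determine $\mu_X$.
On observing $\yy$, the encoder draws $\xx$ from $\mu_{X|Y}(\cdot|\yy)$
conditioned on $\C_A(\cc)$ and sends $\mm\equiv B\xx$, so the rate is
$R$.
The decoder outputs
\[
  \arg\max_{\xx'\in\C_{AB}(\cc,\mm)}\mu_X(\xx').
\]
Let $\Error(A,B,\cc,D)$ be the probability that the generator fails or
the distortion exceeds $D$.
The following theorem contains \cite[Theorem 3]{CRNG} and is proved in
Section~\ref{sec:proof-lossy}.

\begin{thm}
\label{thm:lossy}
For every $n$ and $D$ there are $A\in\A$, $B\in\B$, and $\cc\in\im\A$
such that
\begin{equation}
  \Error(A,B,\cc,D)\leq P(d_n(X^n,Y^n)>D)
  +E\left[\min\{1,\Delta'_n(X^n,Y^n)\}\right],
  \label{eq:lossy}
\end{equation}
where
\[
  \Delta'_n(\xx,\yy)\equiv
  \alpha_{\sfA}-1+4\beta_{\sfA}+2\beta_{\sfB}
  +[N_{\sfA}-1]\mu_{X|Y}(\xx|\yy)
  +\frac{2\alpha_{\sfA}\alpha_{\sfB}}{N_{\sfA}N_{\sfB}\mu_X(\xx)}.
\]
If
\begin{equation}
  r<\uH(\XX|\YY)
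  \quad\text{and}\quad
  r+R>\oH(\XX),
  \label{eq:lossy-rate}
\end{equation}
then $\Error(A,B,\cc,D)\leq P(d_n(X^n,Y^n)>D)+\delta$ for any $\delta>0$
and all sufficiently large $n$.
The first condition in (\ref{eq:lossy-rate}) can be omitted when
$N_{\sfA}=1$ for all $n$.
\end{thm}

\begin{rem}
The last sentence covers test channels with $\uH(\XX|\YY)=0$, for which
no $r>0$ satisfies (\ref{eq:lossy-rate}).
A constant $A$ is used for the same reason in \cite{DSC}.
If $(R_0,D)$ is achievable and $R>R_0$, then Lemma~\ref{lem:rd} and
Theorem~\ref{thm:lossy} with $N_{\sfA}=1$ give codes of rate $R$ with
$\Error(A,B,\cc,D)\to0$.
Thus the code approaches every point of the rate-distortion region.
\end{rem}

\section{Proofs of Theorems}
\label{sec:proof}

\subsection{Proof of Lemma~\ref{lem:admissible}}
\label{sec:proof-admissible}

Let $\E_{\sfA}(\xx)$ be the range of summation in (\ref{eq:hash}).
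Then (\ref{eq:ordinary}) holds by definition and (\ref{eq:exceptional})
by the union bound.
Define $\E_{\sfB}(\xx)$ in the same way, and take
$\E_{\sfA}(\xx)\cup\E_{\sfB}(\xx)$ as the exceptional set of
$(\sfA,\sfB)$.
A collision under $(\sfA,\sfB)$ is a collision under both $\sfA$ and
$\sfB$.
Hence (\ref{eq:exceptional}) holds with $\beta_{\sfA}+\beta_{\sfB}$, and
by independence (\ref{eq:ordinary}) holds with
$\alpha_{\sfA}\alpha_{\sfB}/[N_{\sfA}N_{\sfB}]$.
\done

\subsection{Proof of Lemma~\ref{lem:main}}
\label{sec:proof-main}

We may assume that $p(\xx)>0$ and $q(\xx)>0$, since otherwise the right
side of (\ref{eq:main}) is zero.
The set $\K\equiv\{\xx'\neq\xx: q(\xx')\geq q(\xx)\}$ has at most
$1/q(\xx)$ elements.
Let $\Gamma$ be the event that $\xx$ collides with no member of
$\E_{\sfF}(\xx)$ under $\sfF$ and with no member of $\K$ under $\sfG$.
On $\Gamma$, the sequence $\xx$ is $(\sfG,q)$-decodable.
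Applying (\ref{eq:exceptional}) to $\sfF$ and $\sfG$, and
(\ref{eq:ordinary}) to each member of $\K\setminus\E_{\sfG}(\xx)$, we
obtain
\begin{equation}
  P(\Gamma)\geq1-\beta_{\sfF}-\beta_{\sfG}
  -\frac{\alpha_{\sfG}}{N_{\sfG}q(\xx)}.
  \label{eq:union}
\end{equation}

Put $T\equiv N_{\sfF}\,p(\C_{\sfF}(\sfF\xx))>0$.
On $\Gamma$, the bin $\C_{\sfF}(\sfF\xx)$ contains no member of
$\E_{\sfF}(\xx)$.
Therefore (\ref{eq:ordinary}) and $\alpha_{\sfF}\geq1$ give
\begin{align}
  E[\chi(\Gamma)T]
  &\leq N_{\sfF}p(\xx)
  +N_{\sfF}\sum_{\xx'\notin\E_{\sfF}(\xx)\cup\{\xx\}}
  p(\xx')P(\sfF\xx'=\sfF\xx)
  \notag
  \\
  &\leq N_{\sfF}p(\xx)+\alpha_{\sfF}[1-p(\xx)]
  \leq\alpha_{\sfF}+[N_{\sfF}-1]p(\xx).
  \label{eq:mean}
\end{align}

Given $(\sfF,\sfG)$, we have $\sfs=\sfF\xx$ with probability
$1/N_{\sfF}$, and so $\tX=\xx$ with probability $p(\xx)/T$.
Since $1/T\geq2-T$, the left side of (\ref{eq:main}) is at least
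\[
  p(\xx)E\left[\frac{\chi(\Gamma)}T\right]
  \geq p(\xx)\bigl[2P(\Gamma)-E[\chi(\Gamma)T]\bigr]
  \geq p(\xx)[1-\Delta],
\]
where the last step uses (\ref{eq:union}) and (\ref{eq:mean}).
It is also nonnegative, which proves (\ref{eq:main}).
\done

\subsection{Proof of Theorem~\ref{thm:channel}}
\label{sec:proof-channel}

Choose $\sfA$, $\sfB$, a uniform $\sfc\in\im\A$, and the uniform message
$M$ independently.
By Lemma~\ref{lem:admissible}, the channel input is the variable $\tX$
of Lemma~\ref{lem:main} with
\[
  \sfF=(\sfA,\sfB),\qquad\sfs=(\sfc,M),\qquad p=\mu_X.
\]
Take $\sfG=\sfA$ and, for each $\yy$, $q=\mu_{X|Y}(\cdot|\yy)$, so that
$\Delta=\Delta_n(\xx,\yy)$.
If $\xx$ is sent, $\yy$ is received, and $\xx$ is $(\sfG,q)$-decodable,
then the decoder outputs $\sfB\xx=M$ because $\sfA\xx=\sfc$.
Given the input, the channel output is independent of
$(\sfA,\sfB,\sfc,M)$.
Hence (\ref{eq:main}) yields
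\[
  1-E[\Error(\sfA,\sfB,\sfc)]
  \geq\sum_{\xx}\int\mu_{Y|X}(d\yy|\xx)\,
  \mu_X(\xx)\left[1-\min\{1,\Delta_n(\xx,\yy)\}\right],
\]
and some realization of $(\sfA,\sfB,\sfc)$ satisfies (\ref{eq:channel}).
Under (\ref{eq:channel-rate}), it follows from (\ref{eq:sup}) and
(\ref{eq:inf}) that $\Delta_n(X^n,Y^n)\to0$ in probability.
The right side of (\ref{eq:channel}) then tends to zero by bounded
convergence.

It remains to identify the capacity.
Whenever $0<R<\uH(\XX)-\oH(\XX|\YY)$, some $r>0$ satisfies
(\ref{eq:channel-rate}).
Ensembles with these rates exist: take all functions into sets of sizes
$\lceil2^{nr}\rceil$ and $\lceil2^{nR}\rceil$.
Assigning to each message its best input sequence makes the encoder
deterministic without increasing the error, so $R\leq C(\WW)$.
As $C(\WW)\geq0$, this proves ``$\geq$'' in (\ref{eq:capacity}), and
Lemma~\ref{lem:capacity} proves ``$\leq$''.
The last two assertions follow by choosing $\XX$ with
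$R<\uH(\XX)-\oH(\XX|\YY)$.
\done

\subsection{Proof of Theorem~\ref{thm:lossy}}
\label{sec:proof-lossy}

Choose $\sfA$, $\sfB$, and a uniform $\sfc\in\im\A$ independently of
each other and of the source.
Given $Y^n=\yy$, the sequence drawn by the encoder is the variable $\tX$
of Lemma~\ref{lem:main} with
\[
  \sfF=\sfA,\qquad\sfs=\sfc,\qquad p=\mu_{X|Y}(\cdot|\yy).
\]
Take $\sfG=(\sfA,\sfB)$ and $q=\mu_X$, so that
$\Delta=\Delta'_n(\xx,\yy)$ by Lemma~\ref{lem:admissible}.
If $\xx$ is drawn and is $(\sfG,q)$-decodable, then the decoder outputs
$\xx$.
Hence (\ref{eq:main}) yields
\begin{align*}
  1-E[\Error(\sfA,\sfB,\sfc,D)]
  &\geq\int\mu_Y(d\yy)\sum_{\xx:\,d_n(\xx,\yy)\leq D}
  \mu_{X|Y}(\xx|\yy)\left[1-\min\{1,\Delta'_n(\xx,\yy)\}\right]
  \\
  &\geq1-P(d_n(X^n,Y^n)>D)
  -E\left[\min\{1,\Delta'_n(X^n,Y^n)\}\right],
\end{align*}
where we used $\Delta'_n\geq0$.
Some realization of $(\sfA,\sfB,\sfc)$ therefore satisfies
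(\ref{eq:lossy}).
Under (\ref{eq:lossy-rate}), it follows from (\ref{eq:sup}) and
(\ref{eq:inf}) that $\Delta'_n(X^n,Y^n)\to0$ in probability, and bounded
convergence finishes the proof.
The first condition in (\ref{eq:lossy-rate}) is used only for the term
$[N_{\sfA}-1]\mu_{X|Y}(\xx|\yy)$, which is zero when $N_{\sfA}=1$.
\done

\appendix

Both lemmas are proved, as in \cite{CRNG}, by building $\XX$ from a good
code.

\subsection{Proof of Lemma~\ref{lem:capacity}}
\label{sec:proof-capacity}

Take codes with $|\M_n|\geq2^{nR}$ and error probabilities $\e_n\to0$,
and let $X^n$ be the codeword of a uniform message.
If $k\geq2$ messages share a codeword, their error probabilities sum to
at least $k-1\geq k/2$.
So at most $2\e_n|\M_n|$ messages share their codeword with another
message, and $\mu_X(X^n)=1/|\M_n|\leq2^{-nR}$ with probability at least
$1-2\e_n$.
This gives $\uH(\XX)\geq R$.

Next put $f\equiv\vphi_n\circ\psi_n$, so that $P(X^n\neq f(Y^n))\leq\e_n$.
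Given $Y^n=\yy$, the event $X^n=f(\yy)$ has probability
$\mu_{X|Y}(f(\yy)|\yy)$.
Thus, for every $\theta>0$,
\begin{align*}
  P\left(\mu_{X|Y}(X^n|Y^n)<2^{-n\theta}\right)
  &\leq\e_n
  +P\left(X^n=f(Y^n),\ \mu_{X|Y}(f(Y^n)|Y^n)<2^{-n\theta}\right)
  \\
  &\leq\e_n+2^{-n\theta}\to0.
\end{align*}
This gives $\oH(\XX|\YY)=0$.
\done

\subsection{Proof of Lemma~\ref{lem:rd}}
\label{sec:proof-rd}

Take codes that achieve $(R,D)$ and let
$X^n\equiv\psi_n(\vphi_n(Y^n))$.
The distortion condition holds by definition.
For large $n$ the variable $X^n$ takes at most $2^{nR}$ values, so
$P(\mu_X(X^n)<2^{-n\theta})\leq2^{n[R-\theta]}\to0$ for every
$\theta>R$.
This gives $\oH(\XX)\leq R$.
\done

\end{document}
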